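\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{natbib}
\usepackage{enumitem}
\setlist{noitemsep, topsep=0pt}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}{Lemma}

\def\s{\sigma}
\def\D{\Delta}
\DeclareMathOperator{\Prob}{\mathbf{P}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\marg}{marg}

\title{Comment on Ball, Jackson, and Kattwinkel (2022):\\ A Short Proof of the Bound on Lies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

We give a short proof of the bound with which \citet[hereafter BJK]{BJK} repair the main theorem of \citet[hereafter JS]{JS}. The bound says that an agent who has $m$ possible types, and who never permutes their true types, tells at most $m-1$ times as many lies as the quota forces. BJK add artificial edges to a graph of the reports and decompose the result into cycles. We need neither step. The types can be given heights between $0$ and $m-1$ so that every lie goes up, and the bound then follows by comparing the total reported height with the total true height.

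\paragraph{Setting}

There are $n$ agents, a finite set $D$ of decisions, and $K$ decision problems. Agent $i$ has a finite set $U_i$ of \emph{types}, which are utility functions on $D$, and privately observes a vector $u_i = (u_i^1, \ldots, u_i^K)$ of independent draws from a prior $P_i$. Types are independent across agents, and payoffs add across problems. The designer's target is an ex ante Pareto efficient social choice function $f \colon U_1 \times \cdots \times U_n \to \D(D)$.

Let $\marg u_i$ be the empirical distribution of $u_i$, so that $\marg(v \mid u_i)$ is the share of entries equal to $v$. The total variation distance on $\D(U_i)$ is
\[
    d(Q,Q') = \sum_{v \in U_i} \bigl(Q'(v) - Q(v)\bigr)_+ = \frac12 \sum_{v \in U_i} |Q'(v) - Q(v)|.
\]
Agent $i$'s \emph{quota} $P_i^K$ is a distribution nearest to $P_i$ among those whose probabilities are multiples of $1/K$. In particular, $d(P_i, P_i^K) \to 0$ as $K \to \infty$. The \emph{linking mechanism} collects from each agent $i$ a report $\hat u_i$ in $U_i^K$ with $\marg \hat u_i = P_i^K$, and applies $f$ problem by problem.\footnote{When $n>1$, JS first adjust the reports to undo the rounding of the priors. The adjustment vanishes as $K$ grows, and the statements proved here concern the reports as submitted.}

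A \emph{lie} is a problem $k$ with $\hat u_i^k \neq u_i^k$. The fewest lies compatible with the quota is $K d(\marg u_i, P_i^K)$, and JS call a strategy \emph{approximately truthful} if it always attains this minimum. We use three further properties of a possibly mixed strategy, with the same names as in BJK. The strategy is
\begin{itemize}
    \item \emph{approximately truthful*} if, for every $u_i$, each report $\hat u_i$ sent with positive probability satisfies\footnote{Equivalently, it is a mixture of pure strategies satisfying \eqref{eq:bound}: draw in advance one report for each of the finitely many vectors $u_i$.}
    \begin{equation} \label{eq:bound}
        \#\{k : \hat u_i^k \neq u_i^k\} \leq (\#U_i - 1)\, K\, d(\marg u_i, P_i^K);
    \end{equation}
    \item \emph{permutation-truthful} if, for every $u_i$, each report $\hat u_i$ sent with positive probability is truthful on every set $S$ of problems for which $(\hat u_i^k)_{k \in S}$ is a rearrangement of $(u_i^k)_{k \in S}$;
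    \item \emph{label-free} if reordering the entries of $u_i$ reorders the report, in distribution, in the same way.
\end{itemize}

Here is the result that we reprove.

\begin{theorem*}[BJK]
Every permutation-truthful strategy is approximately truthful*. Along any sequence $\{\s_i^K\}$ of approximately truthful* strategies, agent $i$'s expected share of lies tends to $0$. If all agents use such strategies and the strategies are label-free, then
\begin{equation} \label{eq:limit}
    \lim_{K \to \infty} \, \max_{k \leq K} \, \Prob\bigl( \hat u_i^k \neq u_i^k \text{ for some } i \bigr) = 0.
\end{equation}
\end{theorem*}

This is what JS's argument was missing. As BJK explain, JS prove that each linking mechanism has a Bayesian equilibrium in label-free, permutation-truthful strategies. By the theorem, these equilibria are approximately truthful* and satisfy \eqref{eq:limit}, so their outcomes approximate $f$. These are the corrected parts (i) and (ii) of JS's Theorem 1. JS's proofs of parts (iii)--(v) use approximate truthfulness only through the vanishing expected share of lies. Like BJK, we leave those arguments of JS as they stand. Our proof of the theorem above uses no result from either paper.

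\paragraph{Counterexample}

BJK show with three types that an approximately truthful equilibrium may not exist. \citet[Theorem 1]{BK}, who use optimal transport to extend the bound to agents reporting distributions, show that the factor $\#U_i - 1$ cannot be lowered. The following version of BJK's example makes both points and suggests our proof.

Take one agent and $K = m \geq 3$ problems. Label both the decisions and the equally likely types by $1, \ldots, m$. Type $v$ gets utility $-(x-v)^2$ from decision $x$, so $f(v) = v$. The quota requires each type to be reported once. At $u = (1,1,2,\ldots,m-1)$, one lie would suffice: replace a $1$ with $m$. However, every feasible report satisfies
\[
    \sum_{k} (\hat u^k - u^k)^2 \geq \sum_{k} (\hat u^k - u^k) = m-1,
\]
with equality exactly when every difference is $0$ or $1$. The report $(1,2,\ldots,m)$ achieves equality. Hence every optimal report contains exactly $m-1$ lies.

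We could count the lies because each one goes up, while the quota fixes the total rise. The same count works for arbitrary types once they are given suitable heights.

\paragraph{Approximate efficiency}

The limit statements follow from \eqref{eq:bound} essentially as in BJK. Each frequency $\marg(v \mid u_i)$ has mean $P_i(v)$ and standard deviation at most $1/(2\sqrt K)$. By \eqref{eq:bound} and the triangle inequality, agent $i$'s expected share of lies is therefore at most
\[
    (\#U_i - 1) \E\bigl[ d(\marg u_i, P_i^K) \bigr] \leq (\#U_i - 1) \left( \frac{\#U_i}{4\sqrt K} + d(P_i, P_i^K) \right) \longrightarrow 0.
\]
Since the entries of $u_i$ are i.i.d., a label-free strategy lies with the same probability on every problem, and that probability is the expected share of lies. Summing over the agents gives \eqref{eq:limit}.

The substance of the theorem is its first sentence. It follows from the next lemma, which is BJK's Lemma 1 in full generality. Indeed, a permutation-truthful report has no lies in the set $S$ below, and $\marg \hat u_i = P_i^K$, so \eqref{it:size} gives \eqref{eq:bound}.

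From BJK we keep the ideas of drawing reports as arrows and of reading a cycle as a permutation. Their proof goes on to add edges until the graph is balanced, count the additions, partition all edges into cycles, and discard the cycles that use an added edge. One could instead split the graph into paths and cycles by the flow decomposition theorem \citep{FF}, but this moves the work into that theorem. The proof below replaces the balancing, the decomposition, and the associated counting with a single sum.\footnote{The tools are classical, and we claim only their use for this bound. Longest-chain heights appear in \citet{Mirsky}, and \citet{Rochet} builds transfers from a weighted version. Bounding a transport cost by summing a potential is the idea behind weak Kantorovich duality. \citet{HMSSY} sum the lengths of arcs in a vertex ordering to study Eulerian digraphs.}

\begin{lem} \label{lem:main}
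Let $u_i, \hat u_i \in U_i^K$. Some set $S \subseteq \{1, \ldots, K\}$ and some bijection $\pi \colon S \to S$ satisfy
\begin{enumerate}[label = (\roman*), ref = \roman*]
    \item \label{it:perm} $\hat u_i^k = u_i^{\pi(k)}$ whenever $k \in S$;
    \item \label{it:size} $K - \#S \leq (\#U_i - 1)\, K\, d(\marg u_i, \marg \hat u_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a largest set $S$, possibly empty, that admits a bijection $\pi$ satisfying \eqref{it:perm}. For each $k \notin S$, draw an arrow from $u_i^k$ to $\hat u_i^k$. The arrows form no directed cycle or loop, since its problems could be added to $S$, with $\pi$ sending each to the next. So no walk along the arrows revisits a type, and the number $h(v)$ of arrows in a longest walk ending at $v$ satisfies $0 \leq h(v) \leq \#U_i - 1$.

For $k \notin S$, arrow $k$ extends any walk ending at $u_i^k$, so $h(\hat u_i^k) - h(u_i^k) \geq 1$. Over $k \in S$, these differences sum to zero by \eqref{it:perm}. Hence
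\begin{align*}
    K - \#S
    &\leq \sum_{k=1}^{K} \bigl[ h(\hat u_i^k) - h(u_i^k) \bigr] \\
    &= K \sum_{v \in U_i} h(v) \bigl[ \marg(v \mid \hat u_i) - \marg(v \mid u_i) \bigr] \\
    &\leq (\#U_i - 1)\, K\, d(\marg u_i, \marg \hat u_i),
\end{align*}
where the last step drops the negative terms and uses $h \leq \#U_i - 1$ in the rest.
\end{proof}

\end{document}
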